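\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\def\bG{\mathbf{G}}
\def\bT{\mathbf{T}}
\def\bU{\mathbf{U}}
\def\fp{\mathfrak{p}}
\def\Ann{\mathrm{Ann}}
\def\End{\mathrm{End}}

\begin{document}

\title{Prime ideals of group algebras of Chevalley groups\\ in the defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simple Chevalley group over an infinite field $F$, viewed as an abstract group, and let $k$ be a field of the same characteristic as $F$. We prove that every proper quotient of the group algebra $kG$ satisfies a polynomial identity, and we classify the prime and the primitive ideals of $kG$ by highest weights built from embeddings of $F$. In particular, a simple $kG$-module is either faithful over $kG$ or finite dimensional over an extension field of $k$. For symplectic groups in characteristic $2$ we assume that $F$ is perfect.
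\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Backgrounds}

\subsubsection{History}
The simple modules of an infinite group can rarely be classified. A more realistic aim is to classify their annihilators in the group algebra, and more generally its prime ideals. For simple groups this subject goes back to Kaplansky's question of when the augmentation ideal is the only non-zero proper ideal (see \cite{BHPS}). The general problem of describing the ideals of the group algebra of an infinite simple group was taken up by Zalesskii, mainly for locally finite groups; see the survey \cite{Za}. For groups of Lie type over a locally finite field, with coefficients of characteristic zero, we refer to Hartley and Zalesskii \cite{HZ}. The related problem of finding the dilation invariant ideals in the group algebra of the additive group of a field was studied by Brookes and Evans \cite{BE} and by Passman and Zalesskii \cite{PZ}, for coefficients whose characteristic differs from that of the field.

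This paper treats Chevalley groups over an arbitrary infinite field $F$, with coefficients of the \emph{same} characteristic. In that case there are many ideals, because a rational representation can be twisted by any embedding of $F$, and such twists can be tensored together. Steinberg \cite{St63} and Borel and Tits \cite{BT} showed that these operations account for the irreducible representations of finite dimension. Their theorems do not say which other ideals occur as annihilators of representations of infinite dimension. To our knowledge the prime spectrum had not been determined even for $\overline{\mathbb{F}}_p[\mathrm{PSL}_2(\overline{\mathbb{F}}_p)]$ or $\mathbb{C}[\mathrm{PSL}_2(\mathbb{C})]$. We determine it in all types. As in Duflo's theorem for enveloping algebras \cite{Du}, the answer is given by highest weight modules.

\subsubsection{The setting}
Let $F$ be an infinite field of characteristic $p\geq 0$, and let $k$ be any field of characteristic $p$. Let $\bG$ be a split, simply connected, simple algebraic group over $F$. Let $G$ be the quotient of $\bG(F)$ by its centre, which is a simple group. We make one assumption throughout:
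\begin{equation}
\label{hyp}
\tag{H}
\text{if $p=2$ and $\bG=\mathrm{Sp}_{2n}$ with $n\geq 1$, then $F$ is perfect.}
\end{equation}
Fix a split maximal torus $\bT$ and a set $\Delta$ of simple roots, and let $T$ be the image of $\bT(F)$ in $G$. Ideals are two-sided, and a module is \textbf{faithful} if its annihilator in $kG$ is zero.

\subsection{Main results}

\subsubsection{Polynomial identities}

\begin{thm}[Theorem \ref{thmPI}]
\label{introPI}
For every non-zero ideal $I$ of $kG$, the algebra $kG/I$ satisfies a polynomial identity.
\end{thm}

Equivalently, if $G$ is a subgroup of the unit group of a $k$-algebra, then its elements either are linearly independent or span a PI-algebra.

\subsubsection{The prime ideals}
Call a prime ideal $\fp$ of the commutative algebra $kT$ \textbf{dominant} if there exist a field $K\supset kT/\fp$ and, for each $\alpha\in\Delta$, a finite and possibly empty family of embeddings $\sigma_{\alpha,j}:F\to K$, such that the natural character $\lambda:T\to K^\times$ satisfies
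\begin{equation}
\label{eqdominant}
\lambda(\alpha^\vee(t))=\prod_j\sigma_{\alpha,j}(t)\qquad(t\in F^\times).
\end{equation}
To such a prime we attach an absolutely simple representation $L(\fp)$ of $G$, of finite dimension over the fraction field of $kT/\fp$, with highest weight $\lambda$.

\begin{thm}[Theorem \ref{thmprime}]
The map $\fp\mapsto\Ann_{kG}L(\fp)$ is a bijection from the dominant primes of $kT$ onto the non-zero primes of $kG$. The ideal $\Ann_{kG}L(\fp)$ is primitive if and only if it is maximal, and this happens if and only if $\fp$ is maximal.
\end{thm}

\subsubsection{Simple modules}

\begin{cor}[Corollary \ref{corsimple}]
The simple $kG$-modules which are not faithful are the $L(\fp)$ with $\fp$ dominant and maximal. Suppose that $k$ is algebraically closed, and that $F$ is algebraic over its prime field or $|F|<|k|$. Then every simple $kG$-module of infinite dimension is faithful.
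\end{cor}

\subsection{Examples for $\mathrm{PSL}_2(F)$}
The following three cases explain the form of these statements.

\subsubsection{Example 1}
Take $F=k=\overline{\mathbb{F}}_p$ with $p$ odd. By Steinberg's tensor product theorem \cite{St63}, the modules $L(\fp)$ are the products $\bigotimes_\sigma\mathrm{Sym}^{n_\sigma}(k^2)^\sigma$ over $\sigma\in\mathrm{Gal}(\overline{\mathbb{F}}_p/\mathbb{F}_p)$, where $0\leq n_\sigma<p$ and $\sum n_\sigma$ is finite and even. So all non-zero primes have finite codimension. This fails for general ideals: the infinitely many modules $\mathrm{Sym}^2(k^2)^\sigma$ are all killed by any product of three factors $u-1$ with $u$ upper unitriangular.

\subsubsection{Example 2}
Take $F=\mathbb{Q}(x)$ and $k=\mathbb{C}$, and let $\lambda(\alpha^\vee(t))=t^2\in\mathbb{C}(x)$. Then $kT/\fp=\mathbb{C}\otimes_{\mathbb{Q}}\mathbb{Q}(x)$ is not a field: its maximal ideals are the $(x-a)$ with $a$ transcendental. We obtain a prime of $kG$ which is not primitive.

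\subsubsection{Example 3}
Take $F=k=\mathbb{C}$. Let $K$ be an algebraic closure of $\mathbb{C}(x)$, and let $\sigma:\mathbb{C}\to K$ be an isomorphism of abstract fields. Then $\mathrm{Sym}^2(K^2)^\sigma$ is a simple $\mathbb{C}G$-module of infinite dimension which is not faithful. So extensions of $k$ cannot be avoided.

\subsection{Notations and the strategy}
Let $\Phi$ be the root system. For $\alpha\in\Phi$ let $x_\alpha:F\to U_\alpha$ be the usual parametrisation of the root subgroup. Let $\bU$ and $\bU^-$ be the positive and negative maximal unipotent subgroups, and regard $U=\bU(F)$ and $U^-=\bU^-(F)$ as subgroups of $G$. Put $\Omega=U^-TU$, and let $w_0\in G$ represent the longest element of the Weyl group. The group $G$ is generated by the $U_\alpha$, and $\bG(F)$ is Zariski dense in $\bG$. We use \cite{St} for these facts, for the Bruhat decomposition and for the commutator formula. For a group $H$, we write $\omega(H)$ for the augmentation ideal of $kH$.

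Let $I$ be a non-zero ideal. The proof has three steps.
\begin{enumerate}
\item We show that $I$ meets $kU$. An element of the big Bruhat cell is fixed by a one-parameter subgroup of $G\times G$. One linear relation through this element therefore yields infinitely many, and a dimension count in a nilpotent group gives the result.
\item We deduce that every map $x_\alpha:F\to kG/I$ is polynomial, meaning that its iterated differences eventually vanish.
\item A polynomial function on $G$ is determined by its values on $\Omega$. This allows us to compute the highest weight coefficients of $kG/I$, and they determine $I$ up to a nilpotent ideal.
\end{enumerate}
Section \ref{secpoly} collects what we need on polynomial maps. The first two steps are carried out in Section \ref{secunip}. Section \ref{secweights} constructs the ideals attached to highest weights, and Section \ref{secclass} contains the third step and the classification.

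\section{Polynomial maps}
\label{secpoly}

\subsection{Differences}
Let $f:A\to M$ be a map between abelian groups, and put $D_hf(a)=f(a+h)-f(a)$. As in \cite{EM}, we say that $f$ is \textbf{polynomial} of degree $\leq d$ if $D_{h_0}\cdots D_{h_d}f=0$ for all $h_0,\dots,h_d\in A$. For a finite family $(a_i)_{i\in S}$ in $A$, such a map satisfies Newton's formula
\begin{equation}
\label{eqnewton}
f\Big(\sum_{i\in S}a_i\Big)=\sum_{S'\subset S,\ |S'|\leq d}\Big(\prod_{i\in S'}D_{a_i}\Big)f(0).
\end{equation}

\begin{lem}
\label{lempoly}
\begin{enumerate}
\item A product of polynomial maps of degrees $\leq d$ and $\leq e$ with values in a ring has degree $\leq d+e$. A composite of polynomial maps of degrees $\leq d$ and $\leq e$ has degree $\leq de$.
\item A polynomial map $f:F\to M$ which vanishes outside a finite set is zero.
\end{enumerate}
\end{lem}

\begin{proof}
A map $f$ has degree $\leq d$ if and only if, for all $a_1,\dots,a_r\in A$, the function $f(\sum n_ia_i)$ on $\mathbb{Z}^r$ is a combination, with coefficients in $M$, of integer-valued polynomials in the $n_i$ of degree $\leq d$. This gives (1).

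For (2), fix $a\in F$. As $F$ is infinite, we can choose $h_0,\dots,h_d$ successively so that $f(a+\sum_{i\in S}h_i)=0$ for all non-empty $S$. Then $0=D_{h_0}\cdots D_{h_d}f(a)=\pm f(a)$.
\end{proof}

In particular, the elements of $F[s]$ define polynomial maps $F\to F$.

\begin{defn}
An \textbf{elementary curve} is a map $F\to G$ which is a finite product of maps $s\mapsto x_\alpha(P(s))$ with $\alpha\in\Phi$ and $P\in F[s]$. A map $f:G\to M$ is \textbf{polynomial} if $f\circ\gamma$ is polynomial for every elementary curve $\gamma$.
\end{defn}

Constant curves are elementary, so left and right translates of polynomial maps are polynomial.

\begin{lem}
\label{lemdense}
A polynomial map $f:G\to M$ which vanishes on $\Omega$ is zero.
\end{lem}

\begin{proof}
Write $g\in G$ as $\prod_ix_{\alpha_i}(c_i)$, and put $\gamma(s)=\prod_ix_{\alpha_i}(c_is)$. Since $\gamma(0)=1$ and $\bU^-\bT\bU$ is open in $\bG$, we have $\gamma(s)\in\Omega$ for all but finitely many $s$. By Lemma \ref{lempoly}, $f(g)=f(\gamma(1))=0$.
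\end{proof}

\subsection{Relations invariant under dilations}
The first part of the next result uses a classical elimination for linear functional equations (see \cite{Sz}). The second is a simple case of Bergelson's PET induction \cite{Be}. By ``almost all'' we mean all but finitely many.

\begin{prop}
\label{propdil}
Let $S$ be a commutative ring and $e:F\to S^\times$ a homomorphism from the additive group. Let $c_1,\dots,c_m\in S$, and let $b_1,\dots,b_m\in F$ be distinct. Assume one of the following:
\begin{enumerate}
\item $\sum_ic_ie(b_is)=0$ for almost all $s\in F$;
\item $p\neq2$, and $\sum_ic_ie(b_is^2)=0$ for almost all $s\in F$.
\end{enumerate}
Then there is $d$ such that $c_1\prod_{j=1}^d(e(h_j)-1)=0$ for all $h_1,\dots,h_d\in F$. In the first case we can take $d=m-1$.
\end{prop}

\begin{proof}
(1) Replace $s$ by $s+h$, multiply by $e(-b_mh)$ and subtract the original relation. We get
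$$\sum_{i<m}c_i\big(e((b_i-b_m)h)-1\big)e(b_is)=0$$
for almost all $s$. After $m-1$ such steps we have $c_1\prod_{j\geq2}(e((b_1-b_j)h_j)-1)=0$, where the $h_j$ are arbitrary.

(2) Consider more generally a relation $\sum_ic_ie(b_is^2+l_is)=0$ valid for almost all $s$, in which the $b_i$ may repeat. Fix an index $j$ and $h\in F$. Replace $s$ by $s+h$, multiply by $e(-2b_jhs-b_jh^2-l_jh)$ and subtract the original relation. The effect is as follows.
\begin{itemize}
\item The $j$-th term disappears. The other terms with $b_i=b_j$ change only in their coefficients.
\item A term with $b_i\neq b_j$ becomes two terms with the same $b_i$. Their linear coefficients are $l_i$ and $l_i+2(b_i-b_j)h$, and their coefficients in $S$ are $c_i$ times units.
\end{itemize}
Starting from the given relation, we remove in finitely many steps all terms with quadratic coefficient $b_m$, then all those with $b_{m-1}$, and so on down to $b_2$. Since $p\neq2$ and $F$ is infinite, we can choose $h$ at each step so that the terms with quadratic coefficient $b_1$ keep distinct linear coefficients. After multiplying by $e(-b_1s^2)$, we are left with a relation as in (1) whose coefficients are $c_1$ times units.
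\end{proof}

\subsection{Multiplicative polynomial maps}
The following lemma is the simplest instance of the tensor product theorems for polynomial functors (compare \cite{DTV}).

\begin{lem}
\label{lemmult}
Let $K$ be a field, and let $\chi:F\to K$ be polynomial and multiplicative, with $\chi(1)=1$. Then $\chi$ is a product of finitely many embeddings of $F$ into an extension field of $K$.
\end{lem}

\begin{proof}
Let $d$ be the degree of $\chi$. If $d=0$, then $\chi$ is the empty product. Otherwise the function $(h_1,\dots,h_d)\mapsto D_{h_1}\cdots D_{h_d}\chi(0)$ is non-zero and additive in each variable. It defines a non-zero $K$-linear form $\ell$ on the commutative ring $B=K\otimes_{\mathbb{Z}}F^{\otimes d}$. As $\chi$ is multiplicative, $\ell(t^{\otimes d}b)=\chi(t)\ell(b)$ for $t\in F$ and $b\in B$. So $\ell$ kills the ideal generated by the elements $t^{\otimes d}-\chi(t)$, and this ideal lies in a maximal ideal $\mathfrak{m}$. The $d$ tensor factors give embeddings $\sigma_j:F\to B/\mathfrak{m}$ with $\prod_j\sigma_j=\chi$.
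\end{proof}

\section{Unipotent subgroups}
\label{secunip}

In this section $I$ is a non-zero proper ideal of $kG$. We put $R=kG/I$ and write $\equiv$ for congruence modulo $I$.

\subsection{The intersection with $kU$}

\begin{lem}
\label{lemspan}
Let $\mathbf{O}$ be a non-empty open subset of $\bG$. Then the image of $\mathbf{O}(F)$ spans $R$.
\end{lem}

\begin{proof}
Put $r=\dim\bG$. We first note that a product of $r$ non-central conjugacy classes $C_1,\dots,C_r$ of $\bG(\overline{F})$ is dense. Indeed, let $X_l$ be the closure of $C_1\cdots C_l$, which is irreducible. If $\dim X_{l+1}=\dim X_l$, then $X_{l+1}=X_lc$ for all $c\in C_{l+1}$. The stabiliser of $X_l$ under right translations is then an infinite closed normal subgroup, so $X_l=\bG(\overline{F})$.

The ideal $I$ contains an element $1-y$ with $y$ supported on $G\setminus\{1\}$. For $g,h_1,\dots,h_r\in G$ we have $g\equiv g\prod_lh_lyh_l^{-1}$. The right side is a combination of elements $g\prod_lh_lg_lh_l^{-1}$ with $g_l$ in the support of $y$. After lifting $g$ and the $g_l$ to $\bG(F)$, each of these finitely many expressions is a dominant morphism $\bG^r\to\bG$ in the variables $h_l$. By density we can choose $h_l\in\bG(F)$ so that all of them lie in $\mathbf{O}$.
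\end{proof}

The random choice in the next proof is the one used by Katz and Trevisan \cite{KT} to bound the rate of locally decodable codes.

\begin{prop}
\label{propU}
We have $I\cap kU\neq0$.
\end{prop}

\begin{proof}
Let $N=U\times U$ act on $kG$ by $(a,b)\cdot x=axb^{-1}$. This action preserves $I$. Each element of the cell $Uw_0TU$ is uniquely of the form $n\cdot o$ with $n\in N$ and $o\in w_0T$. Let $\tau$ be the sum of the positive coroots. Then $\tau(s)o\tau(s)=o$ for $o\in w_0T$ and $s\in F^\times$. Hence
\begin{equation}
\label{eqtwist}
\tau(s)(n\cdot o)\tau(s)=n[s]\cdot o,\qquad\text{where}\quad(a,b)[s]=\big(\tau(s)a\tau(s)^{-1},\ \tau(s)^{-1}b\tau(s)\big).
\end{equation}

\emph{The relations.} Apply Lemma \ref{lemspan} to the open set $\bU w_0\bT\bU\setminus w_0\bT$. We obtain relations
$$1\equiv\sum_ja_j\,n_j\cdot o_j,\qquad o_j\equiv\sum_ia_{ji}\,n_{ji}\cdot o_{ji},$$
with $a_j,a_{ji}\in k$, with $o_j,o_{ji}\in w_0T$, and with $n_j,n_{ji}\in N\setminus\{1\}$. Let $m$ bound the number of terms in each sum. Put $g_j=n_j\cdot o_j$ and $g_{ji}=n_j\cdot o_{ji}$. By \eqref{eqtwist},
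\begin{equation}
\label{eqfamily}
g_j\equiv\sum_ia_{ji}\,\big(n_j\,n_{ji}[s]\,n_j^{-1}\big)\cdot g_{ji}\qquad(s\in F^\times).
\end{equation}
Put $\varepsilon=1/(8m^2)$, and choose an integer $q$ with $m(1-\varepsilon^m)^q<1/4$.

\emph{A finite subset of $U$.} Let $X$ be an indeterminate. Let $\mathcal{U}_+$ be the kernel of the map $\bU(F[X])\to U$ given by $X\mapsto0$, and define $\mathcal{U}_-\subset\bU(F[X^{-1}])$ in the same way. The group $\mathcal{N}=\mathcal{U}_+\times\mathcal{U}_-$ is nilpotent and is normalised by $N$. For $c\in F^\times$ it contains
$$\nu_{ji}(c)=n_j\,n_{ji}[cX]\,n_j^{-1}.$$
Since $n_{ji}\neq1$, the map $c\mapsto\nu_{ji}(c)$ has finite fibres. So we can choose $c_1,\dots,c_q$ such that, for each $(j,i)$, the $q$ elements $\nu_{ji}(c_l)$ are distinct. Let $\Sigma$ be the set of all the $\nu_{ji}(c_l)$. It generates a nilpotent group, which has polynomial growth. Some ball $E$ in this group therefore satisfies $|E\Sigma|\leq2|E|$.

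For $\nu\in\mathcal{N}$ and $s\in F^\times$, let $\nu_s\in N$ be the value of $\nu$ at $X=s$. As $\mathcal{U}_+\cap\mathcal{U}_-=1$, the map $(a,b)\mapsto ab^{-1}$ from $\mathcal{N}$ to $\bU(F[X,X^{-1}])$ is injective. We can thus fix $s\in F^\times$ such that the elements $\nu_s\cdot1\in U$, for $\nu\in E$, are distinct. It is enough to show that they span a subspace of $R$ of dimension less than $|E|$. This subspace lies in the span $V$ of the elements $\nu_s\cdot g_j$, with $\nu\in E$ and $j$ arbitrary.

\emph{The count.} Let $\mathcal{X}$ be the set of triples $(\mu,j,i)$ with $\mu\in E\Sigma$, so that $|\mathcal{X}|\leq2m^2|E|$. To such a triple attach the vector $\mu_s\cdot g_{ji}\in R$. Apply \eqref{eqfamily} at $c_ls$. It shows that, for $\nu\in E$ and $1\leq l\leq q$, the vector $\nu_s\cdot g_j$ is a combination of the vectors attached to
$$\mathcal{X}_l(\nu,j)=\{(\nu\,\nu_{ji}(c_l),\,j,\,i)\}_i.$$
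For fixed $(\nu,j)$, these $q$ sets are pairwise disjoint and have at most $m$ elements each.

Choose a random subset $\mathcal{Y}\subset\mathcal{X}$ by keeping each element independently with probability $\varepsilon$. Call $(\nu,j)$ bad if none of the sets $\mathcal{X}_l(\nu,j)$ lies in $\mathcal{Y}$. This has probability at most $(1-\varepsilon^m)^q$. The space $V$ lies in the span of the vectors attached to $\mathcal{Y}$ and the vectors $\nu_s\cdot g_j$ with $(\nu,j)$ bad. Taking expectations,
$$\dim V\leq2m^2\varepsilon|E|+m(1-\varepsilon^m)^q|E|<|E|.$$
\end{proof}

\subsection{The intersection with the centre}
The next lemma is a special case of Zalesskii's intersection theorem (see \cite[Chapter 9]{Pa}). We give a proof for completeness.

\begin{lem}
\label{lemcentre}
Let $H$ be the group of $F$-points of a split unipotent group, and let $Z$ be the centre of $H$. Every non-zero ideal $J$ of $kH$ satisfies $J\cap kZ\neq0$.
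\end{lem}

\begin{proof}
Let $Z=Z_1\subset Z_2\subset\cdots$ be the upper central series. Let $i\geq1$ be minimal with $J\cap kZ_i\neq0$, and suppose that $i\geq2$. Choose a non-zero $y\in J\cap kZ_i$ whose support meets as few cosets of $Z_{i-1}$ as possible. After a translation, $Z_{i-1}$ is one of these cosets. By the minimality of $i$ it is not the only one.

Fix a transversal $\mathcal{T}$ of $Z$ in $H$. It is a basis of $kH$ over $kZ$. We arrange that
$$y=cv,\qquad c\in kZ,\qquad v=\sum_{a\in\mathcal{T}}v_aa,\qquad cv_av_b\neq0\ \text{ whenever }v_a\neq0\text{ and }v_b\neq0.$$
If $p=0$, then $kZ$ is a domain and we take $c=1$. If $p>0$, the coordinates of $y$ lie in $kA$ for a finite $p$-subgroup $A\subset Z$. We replace $y$ by a non-zero $A$-fixed vector of $kA\,y$, which meets the same cosets by minimality. Then we can take $c=\sum_{z\in A}z$ and $v_a\in k$.

Write $v=v'+v''$, with $v'$ supported on $Z_{i-1}$ and $v''$ supported outside it. Both are non-zero. For $r\in H$, the element
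$$(yrv'-v'ry)r^{-1}=c(v''rv'-v'rv'')r^{-1}$$
lies in $J\cap kZ_i$. It meets fewer cosets of $Z_{i-1}$ than $y$ does, because $Z_i/Z_{i-1}$ is central in $H/Z_{i-1}$. So it is zero.

For given $a,b,a',b'\in H$, the equation $arb=a'rb'$ defines a proper Zariski closed set of elements $r$, unless $(a',b')=(az,z^{-1}b)$ for some $z\in Z$. As $F$ is infinite, we can choose $r$ outside the finitely many such sets which come from the supports of $cv$ and $v$. The vanishing above then gives
$$c(v''\otimes v'-v'\otimes v'')=0\quad\text{in }kH\otimes_{kZ}kH.$$
This module is free over $kZ$ on $\mathcal{T}\times\mathcal{T}$. If $a$ occurs in $v''$ and $b$ occurs in $v'$, the coordinate at $(a,b)$ is $cv_av_b\neq0$. This is a contradiction.
\end{proof}

\subsection{Root subgroups}
Let $\theta$ be the highest root. All roots count as long if $\Phi$ is simply laced. Otherwise let $\theta'$ be the highest short root. Call $p$ \textbf{special} if $p=2$ and $\Phi$ has type $B_n$, $C_n$ $(n\geq2)$ or $F_4$, or if $p=3$ and $\Phi$ has type $G_2$. We use two standard facts.

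\begin{fact}
\label{factroots}
\begin{enumerate}
\item The centre of $U$ is $U_\theta$ if $p$ is not special, and $U_\theta U_{\theta'}$ if $p$ is special.
\item If $\alpha$ is a long root, then $\alpha(\bT(F))=F^\times$, unless $\bG=\mathrm{Sp}_{2n}$ and $p\neq2$, in which case it is the group of squares. If $p$ is special, then $(\theta,\theta'):\bT(F)\to F^\times\times F^\times$ is surjective.
\end{enumerate}
\end{fact}

The first fact is read from the commutator formula, since the centre is the product of the root subgroups it contains. For the second, if $\bG\neq\mathrm{Sp}_{2n}$ then $\alpha$, and likewise the pair $\theta,\theta'$, can be completed to a basis of the weight lattice. For $\mathrm{Sp}_{2n}$ we have $\theta=2e_1$ and $\theta'=e_1+e_2$ in the usual coordinates, and we use \eqref{hyp}. This is the only place where \eqref{hyp} is needed.

\begin{prop}
\label{proproot}
The natural map $G\to R$ is polynomial, and some power of $\omega(U)$ lies in $I$.
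\end{prop}

\begin{proof}
The map $x_\alpha:F\to R$ is polynomial if and only if $I$ contains a power of $\omega(U_\alpha)$. Roots of the same length are conjugate, so it suffices to treat one root of each length. By Proposition \ref{propU} and Lemma \ref{lemcentre}, the ideal $I$ contains a non-zero element $y$ supported on the centre of $U$.

\emph{Long roots, $p$ not special.} Write $y=\sum c_ix_\theta(b_i)$ with $c_i\in k^\times$ and the $b_i$ distinct. Conjugate by $T$, and apply Proposition \ref{propdil} to the image of $kU_\theta$ in $R$. This shows that $x_\theta$ is polynomial.

\emph{Long roots, $p$ special.} Write $y=\sum c_ix_{\theta'}(b_i)$ with $0\neq c_i\in kU_\theta$ and the $b_i$ distinct. Conjugation by the kernel of $\theta$ and Proposition \ref{propdil}(1) give $c_1\omega(U_{\theta'})^d\subset I$ for some $d$. For $z\in\omega(U_{\theta'})^d$, conjugate $c_1z$ by the kernel of $\theta'$ and apply the same proposition; the resulting exponent does not depend on $z$. After enlarging $d$, we get $\omega(U_\theta)^d\omega(U_{\theta'})^d\subset I$.

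The roots in the plane spanned by $\theta$ and $\theta'$ form a system $\Psi$ of type $B_2$ or $G_2$. Its Weyl group is transitive on the pairs consisting of a long root and a short root at an acute angle. Hence
\begin{equation}
\label{eqmixed}
\omega(U_\beta)^d\,\omega(U_\gamma)^d\subset I\quad\text{for every such pair }(\beta,\gamma)\text{ in }\Psi.
\end{equation}
Choose a base $\{a,b\}$ of $\Psi$ with $a$ short, and let $H$ be the product of the corresponding positive root subgroups. Define
$$\begin{array}{llll}
\eta=2a+b,&\beta=2a+b,&H_0=U_{a+b}&\text{in type }B_2,\\
\eta=3a+2b,&\beta=3a+b,&H_0=U_{a+b}U_{2a+b}&\text{in type }G_2.
\end{array}$$
As $p$ is special, the commutator formula shows that $H_0$ is abelian and normal in $H$, and that $U_\eta$ maps isomorphically onto the centre of $H/H_0$.

Put $J=I\cap kH$. By \eqref{eqmixed}, $J$ contains $\omega(U_\beta)^d\omega(U_a)^d$. Since $U_\beta\times U_a$ embeds in $H/H_0$, the image of $J$ in $k[H/H_0]$ is a non-zero $T$-stable ideal. Lemma \ref{lemcentre} and Proposition \ref{propdil}(1) give an integer $e$ with
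$$\omega(U_\eta)^e\subset J+\omega(H_0)kH.$$
Each root occurring in $H_0$ is short and makes an acute angle with $\eta$. So $\omega(U_\eta)^d\omega(H_0)^{2d}\subset J$ by \eqref{eqmixed}. It follows that $\omega(U_\eta)^{d+2de}\subset J$, and $x_\eta$ is polynomial.

\emph{Short roots.} Let $\mathcal{C}$ be the group of maps $F\to G$ generated by the constants and the curves $x_\beta(P(s))$ with $\beta$ long. By Lemma \ref{lempoly}, its elements are polynomial as maps to $R$. Take simple roots $a$ (short) and $b$ (long) spanning a subsystem of type $B_2$ or $G_2$. For $c\in F^\times$, expand the curve $x_a(c)x_b(s/c)x_a(-c)\in\mathcal{C}$ by the commutator formula, and remove the long root factors at both ends. We find that $\mathcal{C}$ contains
$$x_{a+b}(\pm s)\ \text{ in type }B_2,\qquad f_c(s)=x_{a+b}(\pm s)\,x_{2a+b}(\pm cs)\ \text{ in type }G_2,$$
with signs independent of $c$. In type $G_2$, it also contains $f_{c'}(s)^{-1}f_c(s)=x_{2a+b}(\pm(c-c')s)$. So $x_\gamma$ is polynomial for short roots $\gamma$ as well.

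By Lemma \ref{lempoly}, the map $G\to R$ is now polynomial. Finally, order the positive roots $\beta_1,\beta_2,\dots$ by decreasing height. In the image of $kU$ in $R$, let $\mathfrak{n}_i$ be the ideal generated by $\omega(U_{\beta_1}),\dots,\omega(U_{\beta_i})$. The group $U_{\beta_i}$ is central modulo $\mathfrak{n}_{i-1}$, so $\mathfrak{n}_i/\mathfrak{n}_{i-1}$ is nilpotent. Hence the image of $\omega(U)$ is nilpotent.
\end{proof}

\section{Ideals attached to highest weights}
\label{secweights}

\subsection{Dominant characters}

\begin{defn}
Let $C$ be a commutative $k$-algebra. A homomorphism $\lambda:T\to C^\times$ is \textbf{dominant} if, for each $\alpha\in\Delta$, the map $t\mapsto\lambda(\alpha^\vee(t))$ on $F^\times$ extends to a polynomial map $\chi_\alpha:F\to C$.
\end{defn}

We extend $\lambda$ linearly to $kT$. By Lemma \ref{lempoly}(2), the map $\chi_\alpha$ is unique, is multiplicative on all of $F$, and takes its values in $\lambda(kT)$. Products of field embeddings are polynomial. Together with Lemma \ref{lemmult}, this shows that a prime $\fp$ is dominant in the sense of \eqref{eqdominant} if and only if the character $T\to(kT/\fp)^\times$ is dominant.

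For $\alpha\in\Delta$ let $\varpi_\alpha$ be the fundamental weight. Let $\delta_\alpha$ be the highest weight matrix coefficient of the corresponding rational representation of $\bG$. It satisfies $\delta_\alpha(1)=1$ and
$$\delta_\alpha(u^-tgt'u)=\varpi_\alpha(tt')\,\delta_\alpha(g)\qquad(u^-\in\bU^-,\ t,t'\in\bT,\ u\in\bU).$$
For $\lambda$ dominant and $g\in\bG(F)$, put
$$\varphi_\lambda(g)=\prod_{\alpha\in\Delta}\chi_\alpha(\delta_\alpha(g)).$$
Every $t\in\bT(F)$ equals $\prod_\alpha\alpha^\vee(\varpi_\alpha(t))$. Hence
\begin{equation}
\label{eqphi}
\varphi_\lambda(1)=1,\qquad\varphi_\lambda(u^-tgt'u)=\lambda(tt')\,\varphi_\lambda(g).
\end{equation}
In particular $\varphi_\lambda$ descends to $G$, where it is polynomial by Lemma \ref{lempoly}. We extend it linearly to $kG$ and define the ideal
$$I_\lambda=\{x\in kG:\ \varphi_\lambda(axb)=0\text{ for all }a,b\in G\}.$$
It depends only on the kernel of $\lambda$ in $kT$.

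The identity in the next proposition is found by counting multilinear monomials, as in \cite{Re}.

\begin{prop}
\label{propPI}
The ideal $I_\lambda$ is non-zero, and $kG/I_\lambda$ satisfies a polynomial identity.
\end{prop}

\begin{proof}
Let $\pi:\bG\to\mathrm{GL}_r$ be the sum of the fundamental representations. Each $\delta_\alpha$ is a linear function of $\pi(g)$. So $\varphi_\lambda=f\circ\pi$ for a polynomial map $f:M_r(F)\to C$, say of degree $\leq e$. The degree of $s\mapsto\varphi_\lambda(ax_\theta(s)b)$ is therefore bounded independently of $a$ and $b$. Hence $I_\lambda$ contains a power of $\omega(U_\theta)$, and such a power is non-zero because $F$ is infinite.

Let $g_0,\dots,g_{n+1}\in\bG(F)$. Let $Q$ be the set of families $\mathbf{q}=(i_l,j_l)_{0\leq l\leq n+1}$ of matrix positions, so that $|Q|=r^{2n+4}$. With $E_{ij}$ the matrix units, put
$$y_{\mathbf{q}}=\prod_l\pi(g_l)_{i_lj_l}\cdot E_{i_0j_{n+1}}.$$
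For $w\in\mathfrak{S}_n$, matrix multiplication gives
$$\pi(g_0g_{w(1)}\cdots g_{w(n)}g_{n+1})=\sum_{\mathbf{q}\in S_w}y_{\mathbf{q}},$$
where the subset $S_w\subset Q$ does not depend on the $g_l$. By \eqref{eqnewton},
$$\varphi_\lambda(g_0g_{w(1)}\cdots g_{w(n)}g_{n+1})=\sum_{S\subset S_w,\ |S|\leq e}f_S(g_0,\dots,g_{n+1}),$$
where the functions $f_S=(\prod_{\mathbf{q}\in S}D_{y_{\mathbf{q}}})f(0)$ do not depend on $w$.

There are at most $(r^{2n+4}+1)^e$ functions $f_S$, which is less than $n!$ for large $n$. So the $n!$ functions on the left satisfy a non-trivial linear relation, with coefficients $c_w\in k$. This means that $\sum_wc_wg_{w(1)}\cdots g_{w(n)}\in I_\lambda$ for all $g_1,\dots,g_n\in G$. Being multilinear, the identity holds on all of $kG/I_\lambda$.
\end{proof}

\subsection{Highest weight modules}
Let $K$ be an extension field of $k$, and let $\lambda:T\to K^\times$ be dominant. Let $L_K(\lambda)$ be the $K$-span of the right translates of $\varphi_\lambda$, with $G$ acting by right translation. If $\fp$ is a dominant prime and $K$ is the fraction field of $kT/\fp$, we denote this module by $L(\fp)$.

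\begin{prop}
\label{propL}
\begin{enumerate}
\item The representation $L=L_K(\lambda)$ is finite dimensional and absolutely simple over $K$, and $L^U=K\varphi_\lambda$.
\item Its annihilator in $kG$ is $I_\lambda$, and this ideal is prime.
\item The ideal $I_\lambda$ determines the kernel of $\lambda$ in $kT$.
\end{enumerate}
\end{prop}

\begin{proof}
The annihilator is $I_\lambda$ by definition. It is a non-zero proper ideal, so $\omega(U)$ acts nilpotently on $L$ by Proposition \ref{proproot}.

The construction of $L$ commutes with extension of $K$. To prove (1), we may thus assume that $K$ is algebraically closed and, by Lemma \ref{lemmult}, that $\varphi_\lambda=\prod_{\alpha,j}\sigma_{\alpha,j}\circ\delta_\alpha$. The translates of each $\delta_\alpha$ span a finite dimensional space over $F$, so $\dim_KL$ is finite.

Every $f\in L$ is polynomial and satisfies $f(u^-tg)=\lambda(t)f(g)$. If $f$ is fixed by $U$, then $f-f(1)\varphi_\lambda$ vanishes on $\Omega$, and hence everywhere by Lemma \ref{lemdense}. So $L^U=K\varphi_\lambda$. A non-zero submodule has a non-zero $U$-fixed vector. It therefore contains $\varphi_\lambda$ and equals $L$. This proves (1).

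Let $R$ be the image of $kG$ in $\End_K(L)$. By Burnside's theorem it spans $\End_K(L)$ over $K$. So $xRy=0$ implies $x=0$ or $y=0$, which proves (2).

The set $M=\{m\in R:\ \omega(U)m=0\}$ is non-zero, and its elements map $L$ into $K\varphi_\lambda$. By \eqref{eqphi}, $zm=\lambda(z)m$ for $z\in kT$ and $m\in M$. Hence the kernel of $\lambda$ is the annihilator of $M$ in $kT$, and this depends only on $I_\lambda$.
\end{proof}

\section{Classification}
\label{secclass}

\subsection{Arbitrary ideals}

\begin{thm}
\label{thmPI}
Let $I$ be a non-zero ideal of $kG$. There exist a dominant character $\lambda$, with values in a quotient of $kT$, and an integer $n$ such that
$$I_\lambda^n\subset I\subset I_\lambda.$$
The algebra $kG/I$ satisfies a polynomial identity.
\end{thm}

\begin{proof}
We may assume that $I$ is proper. Put $R=kG/I$. We prove the following claim by induction on $d$: an $R$-module $V$ with $\omega(U)^dV=0$ has a finite filtration in which each factor has annihilator $I_\lambda$ for some dominant $\lambda$. If $d=0$ then $V=0$.

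Let $d\geq1$. Conjugating by $w_0$, we see that a $kG$-module is killed by $\omega(U)^i$ if and only if it is killed by $\omega(U^-)^i$. Put
$$Y=\omega(U)^{d-1}V,\qquad\mathfrak{d}=\omega(U^-)^{d-1},\qquad V'=RY,\qquad V''=\{v\in V':\ \mathfrak{d}Rv=0\}.$$
The modules $V/V'$ and $V''$ are killed by $\omega(U)^{d-1}$, so the induction hypothesis applies to them. It remains to compute the annihilator of $V'/V''$. It is the set of $x\in kG$ with $GxG\subset\mathfrak{a}$, where
$$\mathfrak{a}=\{x\in kG:\ \mathfrak{d}xY=0\}.$$

The subspace $\mathfrak{a}$ contains $I$. It is stable under right multiplication by $T$, because $Y$ is $T$-stable. So $\mathfrak{a}\cap kT$ is an ideal of $kT$, and the commutative algebra $C=kT/(\mathfrak{a}\cap kT)$ is a subspace of $kG/\mathfrak{a}$. Let $\lambda:T\to C^\times$ and $\psi:G\to kG/\mathfrak{a}$ be the natural maps. By Proposition \ref{proproot}, $\psi$ is polynomial.

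The group $U$ fixes $Y$, and $\mathfrak{d}\,\omega(U^-)$ kills $V$. Hence
$$\psi(u^-tu)=\lambda(t)\qquad(u^-\in U^-,\ t\in T,\ u\in U).$$
By Lemma \ref{lemdense}, applied to $\psi$ modulo $C$, the map $\psi$ takes all its values in $C$. For $\alpha\in\Delta$ and $s\in F^\times$, a computation in $\mathrm{SL}_2$ gives
$$x_\alpha(s-1)\,x_{-\alpha}(1)\in U^-\alpha^\vee(s)\,U.$$
So the polynomial map $s\mapsto\psi(x_\alpha(s-1)x_{-\alpha}(1))$ extends $\lambda\circ\alpha^\vee$, and $\lambda$ is dominant. The polynomial maps $\psi$ and $\varphi_\lambda$ agree on $\Omega$, so they are equal. Thus $\mathfrak{a}$ is the kernel of $\varphi_\lambda$, and $V'/V''$ has annihilator $I_\lambda$. This proves the claim.

By Proposition \ref{proproot}, the claim applies to $V=R$. We obtain dominant characters $\lambda_1,\dots,\lambda_n$ such that each $I_{\lambda_i}$ contains $I$, while their product in a suitable order lies in $I$. The character $\lambda=(\lambda_1,\dots,\lambda_n)$ is dominant, with values in $\lambda(kT)$, and $I_\lambda=\bigcap_iI_{\lambda_i}$. This gives the two inclusions.

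By Proposition \ref{propPI}, the algebra $kG/I_\lambda$ satisfies a non-zero identity. Its $n$-th power is an identity of $R$.
\end{proof}

\subsection{The prime ideals of $kG$}

\begin{thm}
\label{thmprime}
\begin{enumerate}
\item The map $\fp\mapsto P(\fp)=\Ann_{kG}L(\fp)$ is a bijection from the dominant primes of $kT$ onto the non-zero primes of $kG$.
\item The following are equivalent: $\fp$ is maximal; $P(\fp)$ is primitive; $P(\fp)$ is maximal.
\end{enumerate}
\end{thm}

\begin{proof}
By Propositions \ref{propPI} and \ref{propL}, the map is well defined and injective. Let $P$ be a non-zero prime. By Theorem \ref{thmPI} we have $P=I_\lambda$, for a dominant $\lambda$ with values in $C=\lambda(kT)$. Put $R=kG/P$, and view $\varphi=\varphi_\lambda$ as a linear map $R\to C$. An element $x\in R$ is zero if and only if $\varphi(RxR)=0$.

Let $M=\{m\in R:\ \omega(U)m=0\}$. This is a right ideal, stable under left multiplication by $T$. It is non-zero by Proposition \ref{proproot}. We have
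\begin{equation}
\label{eqkey}
\varphi(xm)=\varphi(x)\varphi(m)\qquad(x\in R,\ m\in M).
\end{equation}
Indeed, both sides are polynomial functions of $x\in G$, and they agree on $\Omega$ by \eqref{eqphi}. In particular, $m\in M$ is zero if and only if $\varphi(mR)=0$. The annihilator of $M$ in $kT$ is therefore
$$\fp=\{z\in kT:\ \lambda(z)\varphi(M)=0\}.$$
It is a proper ideal containing the kernel of $\lambda$.

We show that $\fp$ is prime. Suppose that $z_1z_2\in\fp$. For $m_1,m_2\in M$ and $a,b\in R$, formula \eqref{eqkey} gives
$$\varphi(z_1m_1a\,z_2m_2b)=\lambda(z_1z_2)\,\varphi(m_1a)\,\varphi(m_2b)=0.$$
So $(z_1M)R(z_2M)=0$. As $R$ is prime, $z_1$ or $z_2$ lies in $\fp$.

Let $\overline{\lambda}$ be the character $T\to(kT/\fp)^\times$. It is a reduction of $\lambda$, so it is dominant and $P\subset I_{\overline{\lambda}}=P(\fp)$. Conversely, let $x\in I_{\overline{\lambda}}$. For $a,a'\in R$ and $m\in M$ we have
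$$\varphi(axa'm)=\varphi(axa')\varphi(m)\in\lambda(\fp)\varphi(M)=0.$$
As $M$ is a right ideal, it follows that $xRM=0$, and hence $x\in P$. So $P=P(\fp)$, which proves (1).

For (2), suppose first that $\fp$ is maximal, and put $K=kT/\fp$. A non-zero $kG$-submodule of $L(\fp)$ has a non-zero $U$-fixed vector. By Proposition \ref{propL}, this vector generates the line $L(\fp)^U$ under $kT$, and that line generates $L(\fp)$ under $kG$. So $L(\fp)$ is a simple $kG$-module, and $P(\fp)$ is primitive.

By Kaplansky's theorem \cite{Ka}, a primitive algebra with a polynomial identity is simple and finite dimensional over its centre. So if $P(\fp)$ is primitive, it is maximal.

Finally, suppose that $P(\fp)$ is maximal, and use the notation above with $C=kT/\fp$. Let $z\in kT\setminus\fp$. Then $zM\neq0$ by the proof of Proposition \ref{propL}(3), so the ideal $RzM$ equals $R$. By \eqref{eqkey}, $1=\varphi(1)\in\lambda(z)C$. Hence $C$ is a field.
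\end{proof}

\begin{cor}
\label{corsimple}
\begin{enumerate}
\item A simple $kG$-module is either faithful or isomorphic to $L(\fp)$ for a unique dominant maximal ideal $\fp$.
\item Suppose that $k$ is algebraically closed, and that $F$ is algebraic over its prime field or $|F|<|k|$. Then a simple $kG$-module is either faithful or finite dimensional over $k$.
\end{enumerate}
\end{cor}

\begin{proof}
If a simple module is not faithful, its annihilator is $P(\fp)$ for a unique dominant maximal ideal $\fp$. The algebra $kG/P(\fp)$ is simple artinian, so $L(\fp)$ is its only simple module. This proves (1).

For (2), it suffices to show that the field $kT/\fp$ is algebraic over $k$. If $F$ is algebraic over its prime field, this follows from \eqref{eqdominant}. If $|F|<|k|$, it holds because $\dim_kkT\leq|F|$, whereas $\dim_kk(x)\geq|k|$.
\end{proof}

\begin{rem}
\begin{itemize}
\item The zero ideal is primitive as well, which completes both lists. Indeed, Putman and Snowden \cite{PS} proved that the Steinberg module of a connected reductive group over an infinite field is simple, for any coefficient field. Its restriction to $U$ is the regular module, so it is faithful by Proposition \ref{proproot}.
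\item Theorem \ref{thmPI} determines an arbitrary ideal only up to a nilpotent ideal, and we do not describe the full lattice of ideals. We also leave open the non-split groups and the case excluded by \eqref{hyp}.
\end{itemize}
\end{rem}

\begin{thebibliography}{BHPS}

\bibitem[Be]{Be} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems 7 (1987).

\bibitem[BHPS]{BHPS} K. Bonvallet, B. Hartley, D. S. Passman and M. K. Smith, \emph{Group rings with simple augmentation ideals}, Proc. Amer. Math. Soc. 56 (1976).

\bibitem[BT]{BT} A. Borel and J. Tits, \emph{Homomorphismes ``abstraits'' de groupes alg\'ebriques simples}, Ann. of Math. 97 (1973).

\bibitem[BE]{BE} C. J. B. Brookes and D. M. Evans, \emph{Augmentation modules for affine groups}, Math. Proc. Cambridge Philos. Soc. 130 (2001).

\bibitem[DTV]{DTV} A. Djament, A. Touz\'e and C. Vespa, \emph{D\'ecompositions \`a la Steinberg sur une cat\'egorie additive}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

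\bibitem[Du]{Du} M. Duflo, \emph{Sur la classification des id\'eaux primitifs dans l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple}, Ann. of Math. 105 (1977).

\bibitem[EM]{EM} S. Eilenberg and S. Mac Lane, \emph{On the groups $H(\Pi,n)$, II}, Ann. of Math. 60 (1954).

\bibitem[HZ]{HZ} B. Hartley and A. E. Zalesskii, \emph{Confined subgroups of simple locally finite groups and ideals of their group rings}, J. London Math. Soc. 55 (1997).

\bibitem[Ka]{Ka} I. Kaplansky, \emph{Rings with a polynomial identity}, Bull. Amer. Math. Soc. 54 (1948).

\bibitem[KT]{KT} J. Katz and L. Trevisan, \emph{On the efficiency of local decoding procedures for error-correcting codes}, Proc. 32nd ACM Symposium on Theory of Computing (2000).

\bibitem[Pa]{Pa} D. S. Passman, \emph{The algebraic structure of group rings}, Wiley, 1977.

\bibitem[PZ]{PZ} D. S. Passman and A. E. Zalesskii, \emph{Invariant ideals of abelian group algebras and representations of groups of Lie type}, Trans. Amer. Math. Soc. 353 (2001).

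\bibitem[PS]{PS} A. Putman and A. Snowden, \emph{The Steinberg representation is irreducible}, Duke Math. J. 172 (2023).

\bibitem[Re]{Re} A. Regev, \emph{Existence of identities in $A\otimes B$}, Israel J. Math. 11 (1972).

\bibitem[St1]{St63} R. Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. 22 (1963).

\bibitem[St2]{St} R. Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem[Sz]{Sz} L. Sz\'ekelyhidi, \emph{On a class of linear functional equations}, Publ. Math. Debrecen 29 (1982).

\bibitem[Za]{Za} A. E. Zalesskii, \emph{Group rings of simple locally finite groups}, in: Finite and locally finite groups (Istanbul, 1994), Kluwer, 1995.

\end{thebibliography}

\end{document}
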